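\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Cmax}{C_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Aone}{\textup{(A1)}}
\newcommand{\Aonec}{\textup{(A1$^{\circ}$)}}
\newcommand{\Atwo}{\textup{(A2)}}
\newcommand{\Athree}{\textup{(A3)}}
\newcommand{\SAR}{\textup{\textsc{Sar}}}
\newcommand{\LIST}{\textup{\textsc{List}}}

\title{A Short Analysis of Speedup-Aware Rounding\\ for Malleable Tasks with Precedence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization for precedence-constrained malleable tasks whose processing time and work are monotone and whose work is convex in the processing time. Chen recently proved that speedup-aware rounding has approximation ratio $13(30+\sqrt{493})/225\approx3.0162$ on any number of processors, and $\approx2.9739$ when the speedups are concave. We derive this theorem, for the same algorithm and with the same constants, from two short lemmas. The first controls the work of every rounded task by the single expression $d+(a-1)/d$. The second bounds the makespan by Graham's path argument and one estimate per task. The proof needs no critical-point computations, no classes of time slots and no duality. We also show that the first lemma can be dropped if the algorithm may try several values of its parameter: a uniform average then gives $16(1+2\ln2)/13\approx2.9370$, which is below both of Chen's constants. The best known ratio remains $2.8027$, obtained by Jansen and Ohnesorge with a longer analysis and a numerical certificate.
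\end{abstract}

\section{Introduction}\label{sec:introduction}
A \emph{malleable} (or \emph{moldable}) task can run on any number of processors, but this number is fixed once the task starts~\cite{Turek92}. We want to schedule such tasks on $m$ identical processors, subject to precedence constraints, so that the last one finishes as early as possible. Even for sequential tasks, a ratio below $4/3$ is impossible unless $\mathrm P=\mathrm{NP}$~\cite{Lenstra78}. Malleability adds a conflict between the two natural lower bounds, since the processors that shorten a path also raise the total work.

\subsection{Previous work}
\textbf{Two-phase algorithms.} The usual approach rounds a fractional allotment, caps the number of processors per task, and applies list scheduling~\cite{Graham66}. The rounding step goes back to Skutella's work on time--cost tradeoffs~\cite{Skutella98}. For monotone tasks, Lep\`ere, Trystram and Woeginger~\cite{Lepere02} reached the ratio $3+\sqrt5$ in this way, and Jansen and Zhang~\cite{Jansen06} lowered it to about $4.7306$. Stronger assumptions gave $\approx3.2919$ for concave speedup~\cite{Jansen12} and $2+\sqrt2$ for convex work~\cite{Chen13}.

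\textbf{Speedup-aware rounding.} Chen~\cite{Chen26} accepts the slower of two neighboring allotments whenever it stretches the fractional processing time by a factor of at most $a$. His main theorem bounds the ratio by $a+b(a)h(a)$, where $b(a)$ is the worst growth of the work and $h(a)=(2-a+\sqrt{a^2+4})/2$. This gives $\approx3.0162$ for convex work, and a smaller work factor gives $\approx2.9739$ for concave speedup~\cite[Theorems~7.8, 8.2 and~9.1]{Chen26}. The proof determines $b(a)$ by maximizing a rational function of two integers and one real variable. It then divides time into three classes, derives two inequalities for their lengths, and bounds the resulting linear program by duality.

\textbf{Averaging.} Independently, Jansen and Ohnesorge~\cite{JO26} obtained the ratio $2.8027$ for convex work. They use the same kind of rounding, return the best of a family of schedules, and average the bounds over that family. Their analysis distinguishes thin and wide tasks, uses parameters found by numerical search and certified exactly, and treats $m\le5$ separately.

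\subsection{Contributions}
The contribution of this paper is a simpler proof. Table~\ref{tab:summary} compares the arguments.
\begin{itemize}
\item \textbf{The work factor from one inequality.} Suppose that a task moves to an allotment that is $1+d$ times faster than its slower neighbor. We bound the loss in terms of $d+(a-1)/d$ alone. The minima of this expression over $d>0$ and over $0<d\le1/2$ give the two branches of $b(a)$ (Lemma~\ref{lem:round}). This replaces the optimization in~\cite[Sections~4 and~5]{Chen26} and covers concave speedup at the same time.
\item \textbf{The makespan from one estimate per task.} Each task on Graham's path, capped or not, contributes at most $a$ times its fractional processing time once its own work is credited to it (Lemma~\ref{lem:list}). This replaces the analysis in~\cite[Sections~6 and~7]{Chen26}. Chen's theorem follows by inserting the first lemma into the second (Theorem~\ref{thm:main}).
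\item \textbf{A smaller ratio without the work factor.} If $1/a$ is uniform on $[1/2,1]$, rounding does not increase the expected work. With a cap that is linear in $1/a$, Lemma~\ref{lem:list} alone yields a deterministic $2.9370$-approximation for convex work (Theorem~\ref{thm:average}).
\end{itemize}
Several ingredients are borrowed. The algorithm, the statements of Theorem~\ref{thm:main} and Proposition~\ref{prop:best}, and the tight examples are Chen's. Inequality~\eqref{eq:graham} is Graham's argument with the work of the path left out of the waiting time; Jansen and Ohnesorge use it in this setting~\cite[Lemma~5]{JO26}. Averaging over pairs of a threshold and a cap is also their idea, and random thresholds already occur in~\cite{Skutella98}. Theorem~\ref{thm:average} adds only an explicit choice that can be verified by hand. All proofs below are self-contained, apart from the polynomial solvability of linear programs.

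\begin{table}[t]
\caption{Three analyses under \Aone, \Atwo\ and \Athree.}
\label{tab:summary}
\vspace{2mm}
\centering
\small
\begin{tabular}{l>{\raggedright\arraybackslash}p{4cm}>{\raggedright\arraybackslash}p{4.4cm}>{\raggedright\arraybackslash}p{4.2cm}}
\toprule
 & Chen~\cite{Chen26} & Jansen and Ohnesorge~\cite{JO26} & This paper\\
\midrule
Work & maximization in three variables & envelope inequality and certified weights & minimum of $d+(a-1)/d$, or a uniform average\\[1mm]
Makespan & three classes of time slots and duality & path inequality, thin and wide tasks, $m\le5$ apart & path inequality, one estimate per task\\[1mm]
Ratio & $\approx3.0162$ (one run) & $\approx2.8027$ (several runs) & $\approx3.0162$ (one run), $\approx2.9370$ (several runs)\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Organization.} Sections~\ref{sec:model} and~\ref{sec:algorithm} recall the model and the algorithm. The proof of the main theorem consists of Lemma~\ref{lem:round} in Section~\ref{sec:rounding} and Lemma~\ref{lem:list} in Section~\ref{sec:general}. Section~\ref{sec:parameter} discusses the choice of $a$, and Section~\ref{sec:conclusion} concludes.

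\section{Model and Preliminaries}\label{sec:model}

\subsection{The scheduling problem}
The tasks $1,\dots,n$ are the vertices of a directed acyclic graph with arc set $E$. On $l\in\{1,\dots,m\}$ processors, task $j$ takes time $p_j(l)>0$ and has \emph{work} $W_j(l)=l\,p_j(l)$. A schedule gives each task an allotment $l_j$ and a half-open interval of length $p_j(l_j)$ in $[0,\infty)$. At most $m$ processors may be in use at any time, and for $(i,j)\in E$ task $j$ cannot start before task $i$ completes. We write $\Cmax$ for the last completion time and $\OPT$ for its minimum.

\subsection{Assumptions}
We omit the index $j$ when only one task is involved. An allotment $l$ is \emph{non-dominated} if $l=1$ or $p(l)<p(l-1)$. The \emph{envelope} $w$ is the piecewise linear function on $[p(m),p(1)]$ that interpolates the points $(p(l),W(l))$ of the non-dominated allotments. Throughout the paper, every task satisfies the three assumptions of~\cite{Chen26}:
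\begin{itemize}
\item[\Aone] $p(l)$ is non-increasing in $l$;
\item[\Atwo] $W(l)$ is non-decreasing in $l$;
\item[\Athree] $w$ is convex.
\end{itemize}
The stronger condition \Aonec\ asks that $p$ decrease strictly up to some allotment $l^\circ$ and be constant from there on. Tasks with concave speedup satisfy \Aonec, \Atwo\ and \Athree\ (Remark~\ref{rem:concave}).

For $x\in[p(m),p(1)]$, the \emph{slower neighbor} $s$ of $x$ is the largest non-dominated allotment with $p(s)\ge x$. If $x=p(s)$, then $w(x)=W(s)$. Otherwise there is a next non-dominated allotment $f>s$, the \emph{faster neighbor}, and for some $\lambda\in(0,1)$
\begin{equation}\label{eq:mix}
x=\lambda p(s)+(1-\lambda)p(f),\qquad w(x)=\lambda W(s)+(1-\lambda)W(f).
\end{equation}
In both cases $W(s)\le w(x)$ by \Atwo. Since $p(f-1)=p(s)$, the inequality $W(f-1)\le W(f)$ reads
\begin{equation}\label{eq:step}
(f-1)\,p(s)\le f\,p(f);\qquad\text{in particular,}\quad p(s)\le2p(f).
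\end{equation}
Under \Aonec\ we have $f=s+1$.

\subsection{The linear programming relaxation}
The relaxation used in~\cite{Chen26} can be written as
\begin{equation}\tag{P}
\begin{aligned}
\min\ C\quad\text{s.t.}\quad & p_j(m)\le x_j\le p_j(1),\quad x_j\le C_j\le C &&\text{for all } j,\\
& C_i+x_j\le C_j &&\text{for all }(i,j)\in E,\\
& \textstyle\sum_j w_j(x_j)\le mC.
\end{aligned}
\end{equation}
By \Athree, each $w_j$ is a maximum of at most $m$ affine functions, so one extra variable per task turns (P) into a linear program of polynomial size. Any schedule gives a feasible solution with $x_j=p_j(l_j)$, its own completion times $C_j$, and $C=\Cmax$. Indeed, $w_j(p_j(l_j))\le W_j(l_j)$, and the total work is at most $m\Cmax$.

From now on, the $x_j$ come from an optimal solution of (P), of value $C^*$. Summing the constraints along a path gives the middle inequality in
\begin{equation}\label{eq:lp}
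C^*\le\OPT,\qquad \sum_{j\in P}x_j\le C^*\ \text{ for every path }P,\qquad \sum_jw_j(x_j)\le mC^*.
\end{equation}

\section{The Algorithm}\label{sec:algorithm}
For $a\ge1$ and $\mu\in\{1,\dots,m\}$, Chen's algorithm $\SAR(a,\mu)$ has three steps.
\begin{enumerate}
\item Solve (P). Let $s_j$ be the slower neighbor of $x_j$, and $f_j$ the faster one if $x_j<p_j(s_j)$.
\item If $p_j(s_j)\le a\,x_j$, put $k_j=s_j$; otherwise put $k_j=f_j$.
\item Run \LIST\ with the allotments $l_j=\min\{k_j,\mu\}$.
\end{enumerate}
Step~2 ensures $p_j(k_j)\le a\,x_j$.

A task is \emph{waiting} if its predecessors have completed and it has not started. At time $0$ and at every completion time, \LIST\ goes through the waiting tasks in any order and starts each one that fits on the idle processors. Every task fits on an empty machine, so all tasks are eventually scheduled, and the algorithm takes polynomial time. The number of idle processors only falls during a pass, and nothing changes between passes. Hence
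\begin{equation}\label{eq:greedy}
\text{while task $j$ is waiting, at most $l_j-1$ processors are idle.}
\end{equation}

Chen's cap is $\mu=\lceil\beta(a)m\rceil$, where $\beta(a)$ is the solution in $(0,1)$ of $1/\beta-1/(1-\beta)=a$. Explicitly,
\[
\beta(a)=\frac{2}{a+2+\sqrt{a^2+4}},\qquad h(a):=\frac1{1-\beta(a)}=\frac{2-a+\sqrt{a^2+4}}2 .
\]

\section{Rounding a Single Task}\label{sec:rounding}
Let $k$ be the allotment that Step~2 chooses for a task with fractional processing time $x$. The \emph{work factor} $b(a)$ is the supremum of $W(k)/w(x)$ over all $m$, all tasks and all $x\in[p(m),p(1)]$. This is the quantity denoted by $b(a)$ in~\cite[Definition~4.1 and Remark~4.4]{Chen26}. For $a>1$ put
\[
b_1(a)=\frac{2a}{a+2\sqrt{a-1}}=1+\Big(\frac{1-\sqrt{a-1}}{1+\sqrt{a-1}}\Big)^2,\qquad b_2(a)=\frac{2a}{4a-3}.
\]

\begin{lem}[Rounding]\label{lem:round}
If $a\ge5/4$, then $b(a)\le\max\{b_1(a),b_2(a)\}$. Under \Aonec, $W(k)\le b_1(a)\,w(x)$ for every $a>1$.
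\end{lem}
\begin{proof}
If $k=s$, then $W(k)\le w(x)$, and we are done because $b_1(a)\ge1$. So let $k=f$, and choose the unit of time so that $p(f)=1$ and $p(s)=1+d$. Then~\eqref{eq:step} says $(f-1)d\le1$, and~\eqref{eq:mix} says
\[
x=1+\lambda d,\qquad \frac{w(x)}{W(f)}=1-\lambda\Big(1-\frac{s(1+d)}{f}\Big).
\]
Since $s$ was rejected, $a(1+\lambda d)<1+d$, that is, $\lambda<(1+d-a)/(ad)$. As $d\le1$, this gives
\begin{equation}\label{eq:key}
1-\lambda(1-d)\ \ge\ 1-\frac{(1+d-a)(1-d)}{ad}\ =\ \frac1a\Big(d+\frac{a-1}{d}\Big).
\end{equation}

\emph{Case 1: $f\le2s$.} This is the only case under \Aonec. Here $s(1+d)/f\ge(1+d)/2$. By~\eqref{eq:key} and the inequality of arithmetic and geometric means,
\[
\frac{w(x)}{W(f)}\ge1-\frac{\lambda(1-d)}2\ge\frac12+\frac1{2a}\Big(d+\frac{a-1}d\Big)\ge\frac12+\frac{\sqrt{a-1}}a=\frac1{b_1(a)} .
\]

\emph{Case 2: $f>2s$.} Now $f\ge3$, so $(f-1)d\le1$ gives both $d\le1/2$ and $s(1+d)/f\ge(1+d)/f\ge d$. For $a\ge5/4$, the function $d+(a-1)/d$ decreases on $(0,1/2]$. Hence, by~\eqref{eq:key},
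\[
\frac{w(x)}{W(f)}\ge1-\lambda(1-d)\ge\frac1a\Big(\frac12+2(a-1)\Big)=\frac1{b_2(a)} .\qedhere
\]
\end{proof}

\section{A Bound for Every Number of Processors}\label{sec:general}
The cap can slow a task down by much more than the factor $a$. A capped task, however, performs a large amount of work while it runs, and a task on a path cannot use that work to block another task on the same path. The condition on $\beta$ below says that this saving pays for the extra time.

\begin{lem}[Scheduling]\label{lem:list}
Let $a\ge1$ and $\beta\in(0,1)$ satisfy $1/\beta-1/(1-\beta)\le a$, and let $k_j$ be any allotments with $p_j(k_j)\le a\,x_j$. Then \LIST\ with the allotments $l_j=\min\{k_j,\lceil\beta m\rceil\}$ achieves
\[
\Cmax\le a\,C^*+\frac1{(1-\beta)m}\sum_jW_j(k_j).
\]
\end{lem}
\begin{proof}
Put $\nu=(1-\beta)m$. Start from a task that completes last, and repeatedly pass to a predecessor that completes last, until a task without predecessors is reached. This traces a path $P$. At any time in $[0,\Cmax)$ when no task of $P$ runs, the next task of $P$ is waiting. By~\eqref{eq:greedy}, at most $\lceil\beta m\rceil-1<\beta m$ processors are then idle, so more than $\nu$ processors work on tasks outside $P$. Therefore
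\begin{equation}\label{eq:graham}
\Cmax\le\sum_{j\in P}p_j(l_j)+\frac1\nu\sum_{j\notin P}W_j(l_j)
=\sum_{j\in P}\Big(\frac1{l_j}-\frac1\nu\Big)W_j(l_j)+\frac1\nu\sum_{j}W_j(l_j).
\end{equation}
On the right, the term of each $j\in P$ in the first sum is at most $a\,x_j$. If $l_j=k_j$, it is less than $p_j(k_j)\le a\,x_j$. Otherwise $l_j\ge\beta m$, and \Atwo\ gives
\[
\Big(\frac1{l_j}-\frac1\nu\Big)W_j(l_j)\le\Big(\frac1\beta-\frac1{1-\beta}\Big)\frac{W_j(l_j)}m\le a\,\frac{W_j(m)}m=a\,p_j(m)\le a\,x_j .
\]
So the first sum is at most $a\,C^*$ by~\eqref{eq:lp}. In the second sum, $W_j(l_j)\le W_j(k_j)$ by \Atwo.
\end{proof}

\begin{thm}[Chen~\cite{Chen26}]\label{thm:main}
Assume \Aone, \Atwo\ and \Athree. For all $a>1$ and $m\ge1$, the schedule computed by $\SAR(a,\lceil\beta(a)m\rceil)$ satisfies
\[
\Cmax\le R(a)\,C^*\le R(a)\,\OPT,\qquad R(a)=a+b(a)h(a).
\]
\begin{itemize}
\item[\textup{(a)}] For $a=13/9$, the cap is $\lceil18m/(31+\sqrt{493})\rceil$ and the ratio is at most
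\[
\frac{13(30+\sqrt{493})}{225}\approx3.016208 .
\]
\item[\textup{(b)}] Under \Aonec, the ratio is at most $a+b_1(a)h(a)$, which is $\approx2.973912$ for $a\approx1.2848$.
\end{itemize}
\end{thm}
\begin{proof}
By the definition of $b(a)$ and by~\eqref{eq:lp}, $\sum_jW_j(k_j)\le b(a)\,mC^*$. Lemma~\ref{lem:list} with $\beta=\beta(a)$ now gives the first claim. Under \Aonec, Lemma~\ref{lem:round} lets us use $b_1(a)$ in place of $b(a)$, which proves~(b). For $a=13/9$ we have $\sqrt{a-1}=2/3$ and $b_1(a)=b_2(a)=26/25$. By Lemma~\ref{lem:round},
\[
R(13/9)\le\frac{13}9+\frac{26}{25}\cdot\frac{5+\sqrt{493}}{18}=\frac{13(30+\sqrt{493})}{225}.\qedhere
\]
\end{proof}

\begin{rem}[Concave speedup]\label{rem:concave}
Part~(b) applies whenever the speed $S(l)=1/p(l)$, with $S(0)=0$, is non-decreasing and concave. This is known~\cite{Jansen12,Chen26}, and the verification is short. Once an increment of $S$ vanishes, all later ones do, which gives \Aonec. The quotient $S(l)/l=1/W(l)$ is non-increasing, which gives \Atwo. If $l^\circ>1$, the linear interpolation of $S$ on $[1,l^\circ]$ has a convex inverse $g(y)=\max_i(c_i+e_iy)$. The function $x\,g(1/x)=\max_i(c_ix+e_i)$ is convex, is affine between consecutive values $p(l)$, and equals $W(l)$ at $p(l)$ for $l\le l^\circ$. It is therefore $w$, and \Athree\ holds.
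\end{rem}

\section{Choosing the Parameter \texorpdfstring{$a$}{a}}\label{sec:parameter}
The approximation guarantees of Theorem~\ref{thm:main} do not depend on this section. We first confirm that $13/9$ is the best value in that theorem, and then let $a$ depend on the instance.

\subsection{The best fixed parameter}
\begin{prop}[Chen~\cite{Chen26}]\label{prop:best}
We have $b(13/9)=26/25$, and $a=13/9$ minimizes $R(a)$ over $a>1$.
\end{prop}
\begin{proof}
The tasks $p=(3/2,3/2,1)$ and $p=(5/3,1)$ satisfy \Aone--\Athree\ and have the envelopes $6-3x$ and $(5-x)/2$. Letting $x$ tend to $p(1)/a$ from below shows that
\[
b(a)\ge\frac{2a}{4a-3}\qquad\text{and}\qquad b(a)\ge\frac{12a}{15a-5},
\]
respectively, as long as $a<p(1)$. For $a\ge p(1)$ the bound follows from $b(a)\ge1$. At $a_0=13/9$ both fractions equal $b_0=26/25$, so $b(a_0)=b_0$ by Lemma~\ref{lem:round}. Let $t=|a-a_0|$, and note that $1<h<2$, $-1/2<h'<0$ and $h(a_0)>3/2$.

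If $a\le a_0$, then $b(a)-b_0\ge\frac{54t}{25(4a-3)}\ge\frac34t$ and $h(a)\ge h(a_0)$. Hence $R(a)-R(a_0)\ge-t+\frac98t\ge0$.

If $a\ge a_0$, then $b(a)-b_0\ge-\frac{18t}{25(3a-1)}\ge-\frac{27}{125}t$. Hence
\[
R(a)-R(a_0)=t+\big(b(a)-b_0\big)h(a)+b_0\big(h(a)-h(a_0)\big)\ge t-\tfrac{54}{125}t-\tfrac{13}{25}t\ge0.\qedhere
\]
\end{proof}

\begin{rem}[Closed form]
For $1<a<2$, the task $p=(1+\sqrt{a-1},1)$ makes every inequality in Case~1 of Lemma~\ref{lem:round} tight as $x$ tends to $p(1)/a$ from below. With the first example above, this shows that $b(a)=\max\{b_1(a),b_2(a)\}$ on $[5/4,2)$. The formula in~\cite[Theorem~5.9]{Chen26} is the part $a\ge13/9$.
\end{rem}

\subsection{The best parameter for a given instance}
If one only wants a polynomial-time algorithm that achieves Chen's two ratios, the work factor need not be computed at all. The next proof uses Lemma~\ref{lem:list} but nothing from Section~\ref{sec:rounding}.

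\begin{thm}[Averaging]\label{thm:average}
Assume \Aone, \Atwo\ and \Athree. Fix an optimal solution of \textup{(P)} and an order of the tasks for \LIST. Among the schedules $\SAR(1/\alpha,\lceil(1+\alpha)m/5\rceil)$ with $\alpha\in[1/2,1]$, a shortest one can be found deterministically in polynomial time. For every $m$, its makespan is at most
\[
\tfrac{16}{13}(1+2\ln2)\,C^*<2.937\,\OPT .
\]
\end{thm}
\begin{proof}
The allotments change only where $\alpha=x_j/p_j(s_j)$ for some $j$, or where $(1+\alpha)m/5$ is an integer. It suffices to try these $O(n+m)$ values, the two endpoints, and one value in each gap. Let $T$ be the smallest makespan found.

For the analysis, draw $\alpha$ uniformly from $[1/2,1]$. A task as in~\eqref{eq:mix} receives its slower neighbor with probability
\[
\Pr\Big[\alpha\le\frac{x}{p(s)}\Big]=\frac{2x}{p(s)}-1\ge2\Big(\lambda+\frac{1-\lambda}2\Big)-1=\lambda,
\]
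because $p(f)\ge p(s)/2$ by~\eqref{eq:step}. As $W(s)\le W(f)$, it follows that $\Ex[W(k)]\le w(x)$. The same holds trivially if $x=p(s)$. Thus $\Ex[\sum_jW_j(k_j)]\le mC^*$.

Lemma~\ref{lem:list} applies to $a=1/\alpha$ and $\beta=(1+\alpha)/5$, since
\[
a-\frac1\beta+\frac1{1-\beta}=\frac{(3\alpha-2)^2}{\alpha(1+\alpha)(4-\alpha)}\ge0 .
\]
Multiplying its bound by $5(1-\beta)=4-\alpha$, we obtain for every $\alpha$
\[
(4-\alpha)\,T\le\Big(\frac4\alpha-1\Big)C^*+\frac5m\sum_jW_j(k_j).
\]
Now take expectations. Since $\Ex[\alpha]=3/4$ and $\Ex[1/\alpha]=2\ln2$, the result is $\frac{13}4T\le(8\ln2+4)\,C^*$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Both halves of the proof rest on the monotonicity of the work. Comparing the allotments $f-1$ and $f$ limits the cost of rounding, and comparing the cap with $m$ limits the cost of capping. Convexity serves only to make (P) a linear program. Lemma~\ref{lem:list} asks nothing of the allotments beyond their time bound, so it turns any rounding with time factor $a$ and total work at most $b\,mC^*$ into the ratio $a+b\,h(a)$. We do not know whether the ratio $2.8027$ of~\cite{JO26} has an equally short proof.

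\begin{thebibliography}{99}
\bibitem{Chen26} C.-Y. Chen, ``Speedup-aware rounding for scheduling malleable tasks with precedence constraints,'' arXiv:2611.15111, 2026.

\bibitem{Chen13} C.-Y. Chen and C.-P. Chu, ``A 3.42-approximation algorithm for scheduling malleable tasks under precedence constraints,'' \emph{IEEE Transactions on Parallel and Distributed Systems}, vol.~24, pp.~1479--1488, 2013.

\bibitem{Graham66} R.~L. Graham, ``Bounds for certain multiprocessing anomalies,'' \emph{Bell System Technical Journal}, vol.~45, pp.~1563--1581, 1966.

\bibitem{JO26} K.~Jansen and F.~Ohnesorge, ``Below three: A 2.8027-approximation for moldable precedence scheduling,'' arXiv:2611.25953, 2026.

\bibitem{Jansen06} K.~Jansen and H.~Zhang, ``An approximation algorithm for scheduling malleable tasks under general precedence constraints,'' \emph{ACM Transactions on Algorithms}, vol.~2, pp.~416--434, 2006.

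\bibitem{Jansen12} K.~Jansen and H.~Zhang, ``Scheduling malleable tasks with precedence constraints,'' \emph{Journal of Computer and System Sciences}, vol.~78, pp.~245--259, 2012.

\bibitem{Lenstra78} J.~K. Lenstra and A.~H.~G. Rinnooy Kan, ``Complexity of scheduling under precedence constraints,'' \emph{Operations Research}, vol.~26, pp.~22--35, 1978.

\bibitem{Lepere02} R.~Lep\`ere, D.~Trystram, and G.~J. Woeginger, ``Approximation algorithms for scheduling malleable tasks under precedence constraints,'' \emph{International Journal of Foundations of Computer Science}, vol.~13, pp.~613--627, 2002.

\bibitem{Skutella98} M.~Skutella, ``Approximation algorithms for the discrete time-cost tradeoff problem,'' \emph{Mathematics of Operations Research}, vol.~23, pp.~909--929, 1998.

\bibitem{Turek92} J.~Turek, J.~L. Wolf, and P.~S. Yu, ``Approximate algorithms for scheduling parallelizable tasks,'' in \emph{Proc. 4th ACM Symposium on Parallel Algorithms and Architectures}, 1992, pp.~323--332.
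\end{thebibliography}

\end{document}
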